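\documentclass[12pt,leqno,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\wh}{\widehat}

\title[Bernoulli convolutions without entropy]
{An elementary proof that Bernoulli convolutions with transcendental
parameter have dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Varj\'u proved that the distribution of $\sum\pm\lambda^n$, with
independent unbiased signs, has dimension $1$ whenever
$\lambda\in(1/2,1)$ is transcendental.
We give a short proof that uses neither entropy nor Diophantine
approximation. Its tools are H\"older's inequality and Sperner's theorem.
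\end{abstract}

\maketitle

Let $X_0,X_1,\ldots$ be independent and uniformly distributed on
$\{-1,1\}$. For $\lambda\in(0,1)$, the distribution $\nu_\lambda$ of
\[
Z=\sum_{n=0}^\infty X_n\lambda^n
\]
is called a Bernoulli convolution. This note concerns the following
problem.

\begin{que}
When is the dimension of $\nu_\lambda$ equal to $1$?
\end{que}

Dimension is understood as follows. Write $B(x,r)=[x-r,x+r]$.
By a theorem of Feng and Hu \cite{FH}, the limit
\begin{equation}\label{eq:dim}
\lim_{r\to0}\frac{\log\nu_\lambda(B(x,r))}{\log r}
\end{equation}
exists and takes the same value in $[0,1]$ at $\nu_\lambda$-almost all
points $x$. This value is $\dim\nu_\lambda$.

The interesting range is $1/2<\lambda<1$.
There the dimension is less than $1$ if $\lambda^{-1}$ is a Pisot number,
as follows from work of Garsia \cite{Gar}, but it equals $1$ for almost
every $\lambda$ by Solomyak's theorem on absolute continuity \cite{Sol}.
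Hochman \cite{Hoc} showed that the exceptions form a set of dimension $0$.
He also proved the next theorem for algebraic $\lambda$.
The transcendental case is the main result of Varj\'u \cite{Var}.

\begin{thm}\label{th:main}
Let $\lambda\in(1/2,1)$ be transcendental or, more generally, not a root
of any non-zero polynomial with coefficients in $\{-1,0,1\}$.
Then $\dim\nu_\lambda=1$.
\end{thm}

Our purpose is to give an elementary proof.
Apart from the definition \eqref{eq:dim}, we use only textbook facts.

Varj\'u's argument combines Hochman's theorem, two papers of Breuillard and
Varj\'u \cite{BV1,BV2}, transversality and a Diophantine estimate.
Theorem \ref{th:main} is also a case of the exact overlaps conjecture,
which was recently proved by OpenAI \cite{OAI} and by Kittle and Kogler
\cite{KK}. Rapaport \cite{Rap} simplified the argument of \cite{OAI} and
extended it to diagonal self-affine sets.
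Kittle and Kogler also list, in their supplementary material, a
self-contained ten-page proof of Varj\'u's theorem.
We know that document only from its description in \cite{KK}, and the
comparisons below refer to \cite{OAI,KK,Rap}.

We take our plan from these three papers. It has three steps.
First, a finite set of reals with a small $k$-fold sumset contains many
pairs of points, those at any one scale being disjoint.
Second, this is applied to disjoint blocks of terms of the series $Z$,
placed so that the pairs from all blocks appear at the same scale.
Third, many independent pairs at every small scale force full dimension.

The simplification lies in the first and third steps.
The first was previously obtained from an entropy inequality, see
\cite[Lemma 3.2]{OAI}, \cite[Theorem 1.3]{KK} and \cite[Theorem 3.4]{Rap}.
The proofs use, respectively, randomly perturbed nested partitions, a
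Poisson process of cuts, and adapted deterministic partitions.
Our substitute is Proposition \ref{pr:graph}, which has a short inductive
proof: match the points below the median with points above it, cut the set
into pieces according to the distance from the median, and repeat in each
piece.
The third step was carried out by estimates on entropy growth in
\cite{OAI,Rap}, and by the variance summation method (see \cite{KK25}) in
\cite{KK}, where the deduction also invokes Hochman's theorem.
We bound the measures of intervals directly, using Erd\H os's solution of
the Littlewood--Offord problem.
The idea of decomposing a measure into pairs was used for Bernoulli
convolutions already in \cite{Var-ac}.

Section \ref{sc:prelim} contains two lemmas adapted from classical
arguments, and Section \ref{sc:proof} carries out the three steps.

\section{Preliminaries}\label{sc:prelim}

\subsection{Additive energy}\label{sc:energy}

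Fix an integer $k\ge2$.
For a finitely supported function $w:\R\to[0,\infty)$, define
$\|w\|\ge0$ by
\begin{equation}\label{eq:norm}
\|w\|^{2k}=\sum_{x_1+\ldots+x_k=x_{k+1}+\ldots+x_{2k}}
w(x_1)\cdots w(x_{2k}).
\end{equation}
Translating $w$ does not change this quantity.
We have $\|w\|^{2k}=\cM(|\wh w|^{2k})$, where
\[
\wh w(t)=\sum_x w(x)e^{ixt},\qquad
\cM(f)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tf(t)\,dt.
\]

For $z\in\R$, let $\cJ_z$ be the partition of $\R\setminus\{z\}$ into the
intervals
\[
z\pm\big[(3/2)^j,(3/2)^{j+1}\big),\qquad j\in\Z.
\]
The distance from $z$ to each of these intervals is twice its length.

The following lemma is a weak form of the Littlewood--Paley inequality.
The proof is the one used by Chang \cite{Cha} for the partition of the
integers according to the $p$-adic valuation.

\begin{lem}\label{lm:energy}
There is $C=C(k)>1$ such that, for all $z\in\R$ and all $w$ as above with
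$w(z)=0$,
\[
\|w\|^2\le C^2\sum_{J\in\cJ_z}\|w1_J\|^2.
\]
\end{lem}

\begin{proof}
We may assume that $z=0$ and that $w$ is not identically $0$.
For $J,J'\in\cJ_0$, write $J\sim J'$ if there are $x\in J$ and $x'\in J'$
with $1/(2k)\le|x/x'|\le2k$.
This relation is symmetric, and each interval is related to at most
$D=D(k)$ intervals, itself included.

In a solution of $x_1+\ldots+x_k=x_{k+1}+\ldots+x_{2k}$, the largest of the
numbers $|x_a|$ is at most $2k-1$ times the second largest.
So for each non-zero term of \eqref{eq:norm}, there are indices $a<b$ and
intervals $J\sim J'$ with $x_a\in J$ and $x_b\in J'$.

Fix $a,b,J,J'$. The sum of the terms with $x_a\in J$ and $x_b\in J'$ is the
mean $\cM$ of the product of $\wh{w1_J}$, $\wh{w1_{J'}}$ and $2k-2$ copies
of $\wh w$, with $k$ of these $2k$ factors conjugated.
By H\"older's inequality, it is at most
$\|w1_J\|\,\|w1_{J'}\|\,\|w\|^{2k-2}$.
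Summing over $a,b,J,J'$ and dividing by $\|w\|^{2k-2}$, we obtain
\[
\|w\|^2\le\binom{2k}{2}\sum_{J\sim J'}\|w1_J\|\,\|w1_{J'}\|
\le\binom{2k}{2}D\sum_J\|w1_J\|^2,
\]
where the last step uses $uv\le(u^2+v^2)/2$.
\end{proof}

\subsection{Sums with random signs}\label{sc:signs}

Sperner's theorem \cite{Spe} states that a family of subsets of
$\{1,\ldots,K\}$, none of which contains another, has at most
$\binom{K}{\lfloor K/2\rfloor}$ members.
This number is at most $2^K/\sqrt K$.
The first paragraph of the next proof is the argument of Erd\H os
\cite{Erd}.

\begin{lem}\label{lm:signs}
Let $a\in\R$, $r>0$ and $d_1,\ldots,d_K\in(r,2r]$.
Let $\theta$ be the law of $a\pm d_1\pm\ldots\pm d_K$ with independent
unbiased signs.
Then for every probability measure $\nu$ on $\R$ and all $R\ge6$ and $L>0$,
\[
\theta\big\{x:\nu(B(x,Rr))<L\,\nu(B(x,r))\big\}
\le\frac{L}{\sqrt K}+\frac{36K}{R^2}.
\]
\end{lem}

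\begin{proof}
Turning a minus sign into a plus sign increases the sum by more than $2r$.
Thus Sperner's theorem applies to the sets of plus signs for which the sum
lies in a given interval $B(y,r)$, and $\theta(B(y,r))\le1/\sqrt K$ for all
$y$.

Put $U=B(a,Rr/2)$. By Fubini's theorem,
\[
\int\nu(B(x,r)\cap U)\,d\theta(x)=\int_U\theta(B(y,r))\,d\nu(y)
\le\frac{\nu(U)}{\sqrt K}.
\]
By Markov's inequality, $L\,\nu(B(x,r)\cap U)\le\nu(U)$ outside a set of
$\theta$-measure at most $L/\sqrt K$.
The variance of $\theta$ is at most $4Kr^2$, so $|x-a|\le Rr/3$ outside a
set of $\theta$-measure at most $36K/R^2$.
If $x$ avoids both sets, then $B(x,r)\subset U\subset B(x,Rr)$, and hence
$L\,\nu(B(x,r))\le\nu(B(x,Rr))$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

The first step concerns an arbitrary finite set $A\subset\R$.
We write $kA=\{x_1+\ldots+x_k:x_i\in A\}$.
In a graph with vertex set $A$, the length of an edge $\{x,y\}$ is $|x-y|$.
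We call the graph \emph{lacunary} if, of any two edges with a common vertex,
one is at least twice as long as the other.

\begin{prp}\label{pr:graph}
For each $k\ge2$, there is $c=c(k)>0$ such that every non-empty finite set
$A\subset\R$ is the vertex set of a lacunary graph with at least
\[
c|A|\log\frac{|A|^k}{|kA|}
\]
edges.
\end{prp}

The proof iterates Lemma \ref{lm:energy}.
Iterations of this kind are familiar from Littlewood--Paley theory
\cite{SS} and from the sum-product problem \cite{Cha,ZP}.

\begin{proof}
Let $C$ be as in Lemma \ref{lm:energy}.
By induction on $|A|$, we construct a lacunary graph on $A$, with $g$ edges
say, and a function $w:A\to(0,\infty)$, extended by $0$ to $\R$, such that
\begin{equation}\label{eq:induction}
\|w\|^2\le|A|\qquad\text{and}\qquad\prod_{x\in A}w(x)\ge C^{-3g}.
\end{equation}
If $|A|=1$, we take $w=1_A$ and no edges.

Let $|A|\ge2$. Choose $z\notin A$ with exactly $\lfloor|A|/2\rfloor$ points
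of $A$ to its left.
Each non-empty set $A\cap J$ with $J\in\cJ_z$ is smaller than $A$, so the
induction hypothesis gives it a graph with $g_J$ edges and a function $w_J$.
Take the union of these graphs, and add $\lfloor|A|/2\rfloor$ disjoint
edges, each joining a point to the left of $z$ to a point to its right.
A new edge at $x\in J$ is longer than $|x-z|$, which is at least twice the
length of $J$, while the old edges at $x$ lie inside $J$.
So the resulting graph is lacunary, and it has $g\ge|A|/3+\sum_Jg_J$ edges.

Put $w=C^{-1}\sum_Jw_J$.
Lemma \ref{lm:energy} gives $\|w\|^2\le\sum_J\|w_J\|^2\le|A|$, and
\[
\prod_{x\in A}w(x)\ge C^{-|A|}\prod_JC^{-3g_J}\ge C^{-3g}.
\]
This completes the induction.

By \eqref{eq:induction} and the inequality of arithmetic and geometric
means, $\sum_xw(x)\ge|A|C^{-3g/|A|}$.
The $k$-fold convolution of $w$ is supported on $kA$. Its values sum to
$(\sum_xw(x))^k$ and their squares sum to $\|w\|^{2k}$.
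The Cauchy--Schwarz inequality therefore gives
\[
|A|^{2k}C^{-6kg/|A|}\le\Big(\sum_xw(x)\Big)^{2k}
\le|kA|\,\|w\|^{2k}\le|kA|\,|A|^k.
\]
Taking logarithms proves the proposition with $c=1/(6k\log C)$.
\end{proof}

From now on, $\lambda$ is as in Theorem \ref{th:main}.
For a finite set $I\subset\Z_{>0}$, put
\[
A(I)=\Big\{\sum_{j\in I}\pm\lambda^{-j}\Big\}.
\]
Different choices of signs give different sums, so $|A(I)|=2^{|I|}$.
This is our only use of the arithmetic hypothesis on $\lambda$.
Let $p(I)$ be the largest proportion of $A(I)$ that can be covered by
disjoint pairs $\{x,y\}\subset A(I)$ with $2<|x-y|\le4$.

\begin{prp}\label{pr:blocks}
There are pairwise disjoint finite sets $I_1,I_2,\ldots\subset\Z_{>0}$ with
$\sum_ip(I_i)=\infty$.
\end{prp}

\begin{proof}
Since $2\lambda>1$, we can fix $k\ge2$ with $k\log(2\lambda)-\log(k+1)>1$.
Let $c=c(k)$ be as in Proposition \ref{pr:graph}.
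We show that for every integer $T\ge0$, there are finitely many disjoint
finite subsets of $\Z_{>T}$ whose values of $p$ add up to at least $c$.
This suffices, because we can apply it repeatedly, each time with $T$ larger
than all the integers used so far.

Let $n$ be large and $I=\{T+1,\ldots,T+n\}$.
The intervals $[u,u+1)$, $u\in\Z$, cut $A(I)$ into non-empty pieces
$A_1,\ldots,A_m$, where $m\le C_1\lambda^{-n}$ and $C_1$ depends only on
$\lambda$ and $T$.
A sum of $k$ signs takes $k+1$ values, so $|kA_i|\le|kA(I)|\le(k+1)^n$.
Apply Proposition \ref{pr:graph} to each piece.
We obtain a lacunary graph on $A(I)$ whose edges are shorter than $1$.
By the convexity of $x\log x$, the number of its edges is at least
\begin{align*}
c\sum_{i=1}^m|A_i|\big(k\log|A_i|-n\log(k+1)\big)
&\ge c2^n\big(k\log(2^n/m)-n\log(k+1)\big)\\
&\ge c2^n\big(nk\log(2\lambda)-n\log(k+1)-k\log C_1\big).
\end{align*}
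We fix $n$ so large that this is at least $cn2^n$.

Since $1<\lambda^{-1}<2$, we can give each edge $\{x,y\}$ a label
$\ell\in\Z_{>0}$ such that $2<\lambda^{-\ell}|x-y|\le4$.
Edges with the same label are disjoint, because the graph is lacunary.
As $\lambda^{-\ell}A(I)=A(I+\ell)$, at most $2^np(I+\ell)$ edges have label
$\ell$. Summing over the finitely many labels that occur, we get
\[
\sum_\ell p(I+\ell)\ge cn.
\]
Some residue class modulo $n$ contributes at least $c$ to this sum, and the
sets $I+\ell$ with $\ell$ in this class are disjoint subsets of $\Z_{>T}$.
\end{proof}

We can now prove Theorem \ref{th:main}.
Write $\nu=\nu_\lambda$ and fix $\e\in(0,1)$. Put
\[
R=\lambda^{-h},\qquad K=\lceil R^{2-\e}\rceil,\qquad L=R^{1-\e},
\]
where the integer $h$ is so large that $R\ge6$ and
$L/\sqrt K+36K/R^2\le\e$.

Let $I_1,I_2,\ldots$ be as in Proposition \ref{pr:blocks}.
Partition each $A(I_i)$ into singletons and pairs $\{x,y\}$ with
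$2<|x-y|\le4$, so that the pairs cover a proportion $p(I_i)$.
By the second Borel--Cantelli lemma, there is $N$ with the following
property: among independent events of probabilities $p(I_1),\ldots,p(I_N)$,
at least $K$ occur with probability at least $1-\e$.

Let $t\ge\max(I_1\cup\ldots\cup I_N)$ be an integer and put $r=\lambda^t$.
Then
\[
Z=r(Y_1+\ldots+Y_N)+Z',\qquad Y_i=\sum_{j\in I_i}X_{t-j}\lambda^{-j},
\]
where $Z'$ is the sum of the remaining terms of the series.
The variables $Y_1,\ldots,Y_N,Z'$ are independent, and $Y_i$ is uniform on
$A(I_i)$.
Condition on $Z'$ and, for each $i$, on the part of the partition of
$A(I_i)$ that contains $Y_i$.
The $Y_i$ remain independent, and each is uniform on its part.
With probability at least $1-\e$, at least $K$ of these parts are pairs.
In that case, keep the first $K$ variables $Y_i$ whose parts are pairs, and
condition also on the values of all the others.
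The conditional law of $Z$ is then that of $a\pm d_1\pm\ldots\pm d_K$ with
independent unbiased signs, for some $a\in\R$ and
$d_1,\ldots,d_K\in(r,2r]$.

We apply Lemma \ref{lm:signs} to each of these conditional laws, always with
the same measure $\nu$, and take the average.
With $t=hs$, so that $r=R^{-s}$, this shows that the sets
\[
E_s=\big\{x:\nu(B(x,R^{-s+1}))\ge R^{1-\e}\,\nu(B(x,R^{-s}))\big\}
\]
satisfy $\nu(E_s)\ge(1-\e)^2$ for all sufficiently large integers $s$.

Let $f_n(x)$ be the proportion of $s\in\{1,\ldots,n\}$ for which $x\in E_s$.
The numbers $\nu(B(x,R^{-s}))$ are at most $1$ and non-increasing in $s$, so
\[
\nu(B(x,R^{-n}))\le R^{-(1-\e)nf_n(x)}.
\]
By \eqref{eq:dim}, we have $\dim\nu\ge(1-\e)\limsup_nf_n(x)$ for
$\nu$-almost every $x$.
Integrating, and applying Fatou's lemma to $1-f_n$, we conclude that
\[
\dim\nu\ge(1-\e)\limsup_{n\to\infty}\frac1n\sum_{s=1}^n\nu(E_s)
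\ge(1-\e)^3.
\]
Since $\e$ was arbitrary, $\dim\nu_\lambda=1$. \qed

\end{document}
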